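\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AR}{A_{\R}}
\newcommand{\Rep}{\mathcal{R}(\varphi)}
\newcommand{\Det}{\mathcal{D}(\varphi)}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{\textsc{Representing states and subdiagonal algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E:M\to N$ be a faithful normal conditional expectation between von Neumann algebras, and let $A$ be a weak* closed algebra, $N\subseteq A\subseteq M$, on which $E$ is multiplicative. We prove that $A$ is subdiagonal, that is, $A+A^*$ is weak* dense in $M$, as soon as each normal $E$-invariant state is the only normal state extension of its restriction to $A$. For tracial subalgebras this answers a question of Blecher and Labuschagne. Earlier criteria also required the $L^2$-density of $A+A^*$ and, outside the tracial setting, the modular invariance of $A$. Neither assumption is needed, and $M$ may be arbitrary. Without uniqueness, given a faithful normal $E$-invariant state $\varphi$, we identify the weak* closure of $A+A^*$ with the set on which all normal state extensions of $\varphi|_A$ agree, in each of two cases: 1) $M$ is finite; 2) $A$ is invariant under the modular group of $\varphi$.
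\end{abstract}

\section{Introduction.}

Let $M$ be a von Neumann algebra, $N\subseteq M$ a von Neumann subalgebra with the same unit, and $E:M\to N$ a faithful normal conditional expectation. We call a weak* closed algebra $A$, with $N\subseteq A\subseteq M$, \emph{$E$-multiplicative} if
\begin{equation}\label{mult}
E(ab)=E(a)E(b),\qquad a,b\in A .
\end{equation}
Since $E$ is faithful, this forces $A\cap A^*=N$. Following Arveson \cite{Ar}, such an algebra is \emph{subdiagonal} if $A+A^*$ is weak* dense in $M$. By an \emph{invariant state} we mean a normal state $\varphi$ of $M$ with $\varphi\circ E=\varphi$. Its \emph{representing states} are the elements of
\begin{equation}\label{rep}
\Rep=\{\psi \ :\ \psi \text{ is a normal state of } M \text{ and } \psi|_A=\varphi|_A\}.
\end{equation}
If $A$ is subdiagonal, then clearly $\Rep=\{\varphi\}$. The purpose of this paper is to prove the converse and, more generally, to recover the weak* closure of $A+A^*$ from $\Rep$.

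For $M$ abelian and $N=\C$ the converse is a theorem of Hoffman and Rossi \cite{HR1}. It belongs to the study of unique representing measures begun by Lumer \cite{Lu}. When $\varphi=\tau$ is a faithful trace, Blecher and Labuschagne call $A$ a \emph{tracial subalgebra}, and call the condition $\mathcal{R}(\tau)=\{\tau\}$ the \emph{unique normal state extension property}. They proved in \cite{BL1} that this property implies subdiagonality if $A+A^*$ is also assumed to be dense in $L^2(M,\tau)$. Whether the second hypothesis can be removed is described in \cite{BL2} as the major unresolved question of \cite{BL1}, and it is shown there to be equivalent to three other questions. It marks the one difference between the classical list of characterizations of $H^\infty$ and the noncommutative list in \cite[Section 1]{BL3}. For general von Neumann algebras, the characterizations in \cite{La} and \cite{LX} concern algebras which are already known to be invariant under the modular group. Recently Ji \cite{Ji}, extending results of Exel \cite{Ex} and Xu \cite{Xu}, proved that every subdiagonal algebra is maximal. That theorem starts from the density which is to be proved here, and we do not use it.

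\bigskip
We show that, for an arbitrary von Neumann algebra $M$, an $E$-multiplicative algebra is subdiagonal if and only if $\Rep=\{\varphi\}$ for every invariant state $\varphi$. One faithful invariant state suffices, when there is one (Theorem \ref{main}). This answers the question of \cite{BL1} and its equivalent forms. It also settles the converse left open in \cite[Section 2]{BL2} about unique completely positive extensions (Corollary \ref{tracial}).

The proof goes through a result which needs no uniqueness. Consider the space
\begin{equation}\label{det}
\Det=\{x\in M\ :\ \psi(x)=\varphi(x)\ \text{ for all }\psi\in\Rep\},
\end{equation}
which is weak* closed and selfadjoint, and contains $A+A^*$. In Theorem \ref{closure} we prove that, for faithful $\varphi$,
$$
\overline{A+A^*}^{\,w*}=\Det
$$
under either of the following conditions:
\begin{enumerate}
\item $M$ is finite;
\item $A$ is invariant under the modular group of $\varphi$.
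\end{enumerate}
In these cases the codimension of the closure of $A+A^*$ is therefore the dimension of the convex set $\Rep$. For $M$ abelian and $N=\C$, results of this kind belong to K\"onig's theory of abstract conjugation \cite{BK}.

\bigskip
The method resembles a device of Argerami and Stojanoff \cite[Propositions 3.1 and 3.3]{AS}. To analyse the isotropy group of $E$ under similarity, they examine an invertible $g\in M$ through the single element $E(g^{-1})$ of $N$, which is invertible when $g$ is positive or close to $1$. We consider $E(g^{-1})$ for elements $g$ of $A$, with positivity of $\re g$ in place of positivity of $g$. Then $E(g^{-1})=E(g)^{-1}$, so $g^{-1}$ is controlled by data in $N$, however large $\|g\|$ may be. This is the only way in which (\ref{mult}) enters Sections 2 and 3.1. No theorem of \cite{AS} is needed.

Several ideas are borrowed. The use of the Krein--\v{S}mulian theorem in Proposition \ref{duality} and the bounded approximation in Lemma \ref{bounded} follow the commutative arguments of Hoffman and Rossi \cite{HR1,HR2}; see \cite{BFZ} for the history of the former and for earlier noncommutative versions. Those arguments rely on exponentials, which behave badly on non-normal operators, and we replace them by inverses. The Cauchy--Schwarz inequality is combined with $E(a)E(a^{-1})=1$ in \cite[Section 2]{BL2}. The proof of Proposition \ref{modular} adapts that of Ji, Ohwada and Saito \cite{JOS} for maximal subdiagonal algebras. Reduction to finite algebras through a crossed product is the strategy of \cite{Xu}.

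\bigskip
In Section 2 we prove a duality formula for $\Rep$. In Section 3 we use it to construct conjugate operators when $M$ is finite, and then pass to modular invariant algebras. In Section 4 we show that uniqueness of the representing state forces modular invariance, and we deduce the main theorem.

\section{A duality formula for $\Rep$.}

In this section $A$ is an $E$-multiplicative algebra and $\varphi$ is an invariant state, not necessarily faithful. We write $\|x\|_\varphi=\varphi(x^*x)^{1/2}$ and
$$
\AR=\{b\in A\ :\ E(b)=E(b)^*\}.
$$
This is a weak* closed real subspace of $A$ containing $1$, and $\varphi(b)=\varphi(\re b)$ for $b\in\AR$. If $a\in A$, then $a-i\im E(a)$ lies in $\AR$ and has the same real part as $a$. Hence $\re \AR=\re A$.

\begin{lem}\label{inverse}
Let $g\in A$ satisfy $\re g\ge\delta$ for some scalar $\delta>0$. Then $g$ is invertible, and $r=g^{-1}$ has the following properties:
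\begin{enumerate}
\item $r\in A$, $\|r\|\le 1/\delta$ and $\re r=r^*(\re g)r=r(\re g)r^*$.
\item If $g\in\AR$, then $E(r)$ is positive, so $r\in\AR$, and $\varphi(r)\ge 1/\varphi(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $s>0$ we have $\|1-sg\|^2\le 1-2s\delta+s^2\|g\|^2<1$. The Neumann series shows that $g$ is invertible and $r\in A$. The norm bound follows from $\|g\eta\|\ge\delta\|\eta\|$ for all vectors $\eta$. Also $r^*(g+g^*)r=r+r^*=r(g+g^*)r^*$.

By (\ref{mult}), $E(r)$ is the inverse of $h=E(g)$. If $g\in\AR$, then $h=E(\re g)\ge\delta$. So $E(r)=h^{-1}$ is positive, and by the Cauchy--Schwarz inequality
$$
1=\varphi(h^{1/2}h^{-1/2})^2\le\varphi(h)\varphi(h^{-1})=\varphi(g)\varphi(r). \qedhere
$$
\end{proof}

\begin{lem}\label{cutoff}
Let $d\in\AR$ with $\re d\ge0$, and let $e=(1+d)^{-1}\in A$. Then $\|e\|\le1$, $e^*(\re d)e\le1$, and
$$
\|1-e\|_\varphi^2\le2\varphi(d),\qquad \varphi\big(e^*(\re d)e\big)\le\varphi(d).
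$$
\end{lem}

\begin{proof}
By Lemma \ref{inverse}, $\|e\|\le1$ and $\alpha=\varphi(e)$ satisfies $(1+\varphi(d))^{-1}\le\alpha\le1$. Thus $1-\alpha\le\varphi(d)$, and $\|1-e\|_\varphi^2\le2-2\alpha\le2\varphi(d)$. The same lemma gives
$$
e^*(\re d)e=\re e-e^*e\le1 .
$$
Since $\varphi(e^*e)\ge\alpha^2$, the value of $\varphi$ on this element is at most $\alpha-\alpha^2\le1-\alpha\le\varphi(d)$.
\end{proof}

Let $\Cone$ be the set of selfadjoint $u\in M$ such that, for every $\eps>0$, there is $b\in\AR$ with
$$
\re b\ge u\qquad\text{and}\qquad\varphi(b)\le\eps .
$$
It is a convex cone. The definition gives no bound on $\|b\|$, and the next lemma supplies one by passing to inverses.

\begin{lem}\label{limit}
Let $(u_i)$ be a net of contractions in $\Cone$ which converges strongly to $u$. Let $0<t\le1/2$ and $u^{(t)}=u(1+tu)^{-1}$. Then there is $b\in\AR$ with $\varphi(b)\le0$ such that $z=b-u^{(t)}$ satisfies
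\begin{equation}\label{quad}
t\,z^*z\le2\re z,\qquad t\,zz^*\le2\re z .
\end{equation}
Moreover $0\le u-u^{(t)}\le2t$, and $u\in\Cone$.
\end{lem}

\begin{proof}
Put $w_i=1+tu_i$ and $w=1+tu$. All these operators are $\ge1/2$. For each $i$ and each $\eps>0$ choose $c\in\AR$ with $\re c\ge u_i$ and $\varphi(c)\le\eps$, and set $r_{i,\eps}=(1+tc)^{-1}$. By Lemma \ref{inverse}, $r_{i,\eps}\in\AR$, $\|r_{i,\eps}\|\le2$, $\varphi(r_{i,\eps})\ge(1+t\eps)^{-1}$, and
$$
r_{i,\eps}^*\,w_i\,r_{i,\eps}\le\re r_{i,\eps},\qquad r_{i,\eps}\,w_i\,r_{i,\eps}^*\le\re r_{i,\eps}.
$$
Let $r$ be the weak* limit of a subnet, as $i$ increases and $\eps\to0$. Then $r\in\AR$ and $\varphi(r)\ge1$. The selfadjoint operators $w_i^{1/2}$ converge strongly to $w^{1/2}$, and the $r_{i,\eps}$ are bounded. Hence, along the subnet, $w_i^{1/2}r_{i,\eps}\eta\to w^{1/2}r\eta$ weakly for each vector $\eta$, and likewise with $r_{i,\eps}^*$ and $r^*$. By weak lower semicontinuity of the norm,
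\begin{equation}\label{ball}
r^*wr\le\re r,\qquad rwr^*\le\re r .
\end{equation}

Define $b=(1-r)/t\in\AR$. Then $\varphi(b)\le0$. Since $u^{(t)}=(1-w^{-1})/t$, we have $r=w^{-1}-tz$. The first inequality in (\ref{ball}) now reads
$$
w^{-1}-2t\re z+t^2z^*wz\le w^{-1}-t\re z ,
$$
that is, $t\,z^*wz\le\re z$. In the same way $t\,zwz^*\le\re z$. As $w\ge1/2$, this gives (\ref{quad}).

Finally, $u-u^{(t)}=tu^2w^{-1}$ lies between $0$ and $2t$, and $\re z\ge0$ by (\ref{quad}). So $\re(b+2t)\ge u$ and $\varphi(b+2t)\le2t$. Since $t$ can be taken arbitrarily small, $u\in\Cone$.
\end{proof}

\begin{pro}\label{duality}
For every selfadjoint $u\in M$,
$$
\inf\{\varphi(b)\ :\ b\in\AR,\ \re b\ge u\}=\sup\{\psi(u)\ :\ \psi\in\Rep\}.
$$
\end{pro}

\begin{proof}
If $\re b\ge u$ and $\psi\in\Rep$, then $\psi(u)\le\psi(\re b)=\varphi(b)$. For the opposite inequality we may add a scalar to $u$ and assume that the supremum is $0$. We must then show that $u\in\Cone$.

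By Lemma \ref{limit} the intersection of $\Cone$ with the unit ball is strongly closed. Being convex and bounded, it is weak* closed. By the Krein--\v{S}mulian theorem the cone $\Cone$ is weak* closed. If $u\notin\Cone$, there is therefore a selfadjoint normal functional $\psi$ with $\psi\le0$ on $\Cone$ and $\psi(u)>0$. Since $-M_+\subseteq\Cone$, the functional $\psi$ is positive, and we may assume that it is a state. For every $a\in A$ we have $\re(a-\varphi(a))\in\Cone$, so $\re\psi(a)\le\re\varphi(a)$. Applying this to $\pm a$ and $\pm ia$ gives $\psi\in\Rep$. This contradicts $\psi(u)>0$.
\end{proof}

\section{The weak* closure of $A+A^*$.}

In this section $A$ is $E$-multiplicative and $\varphi$ is a \emph{faithful} invariant state. Thus $\|\cdot\|_\varphi$ defines the strong topology on bounded subsets of $M$. Denote by $\K$ the weak* closure of the set
$$
\{\re a\ :\ a\in A,\ \|\re a\|\le1\}.
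$$
We want to show that $\K$ contains every selfadjoint contraction of the space $\Det$ defined in (\ref{det}).

\subsection{Finite algebras.}

\begin{rem}\label{measure}
We recall some facts on measurable operators (see \cite{Ne} and \cite{FK}). Let $M$ be finite. Since it has a faithful normal state, it has a faithful normal tracial state $\tau$. No relation between $\tau$ and $E$ is assumed. The closed densely defined operators affiliated with $M$ form a $*$-algebra $L^0$, whose hermitian elements are selfadjoint operators. It is a complete metrizable topological $*$-algebra for the measure topology. The basic neighbourhoods of $0$ are the sets
$$
\{x\ :\ \|xq\|\le\delta\ \text{ for some projection } q\in M \text{ with }\tau(1-q)\le\eps\}.
$$
On bounded subsets of $M$ this topology coincides with the strong topology. If $x_n\to0$ in measure, then $y_nx_n\to0$ for every bounded sequence $(y_n)$ in $M$, and $x_n'\to0$ whenever $0\le x_n'\le x_n$.
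\end{rem}

\begin{lem}\label{small}
Let $M$ be finite and let $d_n\in\AR$ satisfy $\re d_n\ge0$ and $\varphi(d_n)\to0$. Then $d_n\to0$ in measure.
\end{lem}

\begin{proof}
By Lemma \ref{cutoff} the contractions $e_n=(1+d_n)^{-1}$ tend to $1$ strongly, hence in measure. Let $0<\delta<1$ and $\eps>0$. For large $n$ there is a projection $q$ with $\|(1-e_n)q\|\le\delta$ and $\tau(1-q)\le\eps$. Let $q'$ be the range projection of $e_nq$. It is equivalent to $q$, because $e_n$ is invertible, so $\tau(1-q')\le\eps$. For $\eta$ in the range of $q$ we have
$$
\|d_ne_n\eta\|=\|(1-e_n)\eta\|\le\delta\|\eta\|\le\frac{\delta}{1-\delta}\|e_n\eta\| .
$$
Therefore $\|d_nq'\|\le\delta/(1-\delta)$.
\end{proof}

The next proposition constructs a conjugate operator $v$ for $u$. Its resolvents on both sides will be needed.

\begin{pro}\label{conjugate}
Let $M$ be finite and let $u\in\Det$ be a selfadjoint contraction. Then there is a selfadjoint $v\in L^0$ such that
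$$
r_t=\big(1+t(u+iv)\big)^{-1}\in A\quad\text{and}\quad\|r_t\|\le\frac1{1-|t|}\qquad\text{for } -1<t<1 .
$$
\end{pro}

\begin{proof}
Proposition \ref{duality}, applied to $u$ and to $-u$, gives $b_n,c_n\in\AR$ with
$$
\re b_n\ge u,\quad\re c_n\ge-u,\quad\varphi(b_n)\to\varphi(u),\quad\varphi(c_n)\to-\varphi(u).
$$
By Lemma \ref{small}, $b_n+c_m\to0$ in measure as $n,m\to\infty$. Since $b_n-b_m=(b_n+c_m)-(b_m+c_m)$, the sequence $(b_n)$ is Cauchy in measure. Let $T\in L^0$ be its limit. Then $c_n\to-T$. From
$$
0\le\re b_n-u\le\re(b_n+c_n)
$$
we get $\re T=u$. So $T=u+iv$ with $v$ selfadjoint.

For real $t$ let $\rho_t=(1+itv)^{-1}$, which is a contraction in $M$. We have $1+tT=(1+tu\rho_t)(1+itv)$. Hence, for $|t|<1$, the operator $1+tT$ has the inverse $r_t=\rho_t(1+tu\rho_t)^{-1}\in M$, with the stated norm bound.

Let $0<t<1$. By Lemma \ref{inverse} the operators $(1+tb_n)^{-1}$ lie in $A$ and have norm at most $(1-t)^{-1}$. Moreover
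$$
(1+tb_n)^{-1}-r_t=t\,(1+tb_n)^{-1}(T-b_n)\,r_t\longrightarrow0
$$
in measure, hence strongly. So $r_t\in A$. The same argument with $c_n$ and $-T$ shows that $r_{-t}\in A$.
\end{proof}

\begin{pro}\label{finite}
If $M$ is finite, every selfadjoint contraction $u\in\Det$ belongs to $\K$.
\end{pro}

\begin{proof}
We keep the notation of the previous proof. From $(1+itv)r_t=1-tur_t$ we get
\begin{equation}\label{resolvent}
r_t=\rho_t-t\rho_t\,u\,r_t,\qquad-1<t<1 .
\end{equation}
For $0<t<1$ define
$$
a_t=\frac{1-t}{2t}\,(r_{-t}-r_t)\in A .
$$
Since $v$ is selfadjoint, $\rho_{-t}=\rho_t^*$, and so $\re(\rho_{-t}-\rho_t)=0$. Thus (\ref{resolvent}) gives
$$
\re a_t=\frac{1-t}{2}\,\re\big(\rho_{-t}\,u\,r_{-t}+\rho_t\,u\,r_t\big).
$$
It follows that $\|\re a_t\|\le1$. As $t\to0$ we have $\rho_{\pm t}\to1$ strongly, by the spectral theorem, and then $r_{\pm t}\to1$ strongly, by (\ref{resolvent}). Hence $\re a_t\to u$ in the weak* topology.
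\end{proof}

\subsection{Modular invariant algebras.}

Let $\sigma$ be the modular group of $\varphi$. Since $\varphi\circ E=\varphi$, we have $\sigma_t\circ E=E\circ\sigma_t$ for all $t$ (see \cite{Ta1}).

\begin{rem}\label{core}
We recall the continuous core (see \cite{Ta2}). If $M$ acts on $H$, then $\wt M\subseteq M\,\overline\otimes\,B(L^2(\R))$ is the von Neumann algebra on $L^2(\R,H)$ generated by the operators
$$
(\pi(x)\eta)(s)=\sigma_{-s}(x)\eta(s),\qquad(\lambda_t\eta)(s)=\eta(s-t),\qquad x\in M,\ t\in\R .
$$
They satisfy $\lambda_t\pi(x)\lambda_t^*=\pi(\sigma_t(x))$. The maps $E\otimes\id$ and $\varphi\otimes\id$ restrict to faithful normal conditional expectations $\wt E$ and $F$ of $\wt M$ onto $\wt N=(\pi(N)\cup\lambda(\R))''$ and onto $\lambda(\R)''$ respectively. We have
$$
\wt E(\pi(x)\lambda_t)=\pi(E(x))\lambda_t,\qquad F(\pi(x)\lambda_t)=\varphi(x)\lambda_t,\qquad F\circ\wt E=F .
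$$
Identify $\lambda(\R)''$ with $L^\infty(\R)$ so that $\lambda_t$ is the function $q\mapsto e^{itq}$. Up to a constant, the dual weight of $\varphi$ is $X\mapsto\int F(X)(q)\,dq$. Its modular group is implemented by $\lambda$, so
$$
\Tr(X)=\int_\R F(X)(q)\,e^{-q}\,dq,\qquad X\in\wt M_+ ,
$$
is a faithful normal semifinite trace.

Let $p\in\lambda(\R)''$ be the indicator function of an interval $[-k,k]$, $k>0$. By the formulas above, $\tau_p=\Tr(\cdot)/\Tr(p)$ is a faithful normal tracial state of $p\wt Mp$, with
\begin{equation}\label{corner}
\tau_p\circ\wt E=\tau_p\qquad\text{and}\qquad\tau_p(p\pi(x)p)=\varphi(x),\quad x\in M .
\end{equation}
\end{rem}

\begin{pro}\label{invariant}
If $\sigma_t(A)=A$ for all $t\in\R$, every selfadjoint contraction $u\in\Det$ belongs to $\K$.
\end{pro}

\begin{proof}
Let $\wt A$ be the weak* closed linear span of the operators $\pi(a)\lambda_t$, with $a\in A$ and $t\in\R$. By the invariance of $A$ it is an algebra, and it contains $\wt N$. For $a,b\in A$,
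$$
\wt E\big(\pi(a)\lambda_s\,\pi(b)\lambda_t\big)=\pi\big(E(a)\sigma_s(E(b))\big)\lambda_{s+t}=\wt E(\pi(a)\lambda_s)\,\wt E(\pi(b)\lambda_t).
$$
By separate weak* continuity of the product, $\wt A$ is $\wt E$-multiplicative. Let $p$ be as in Remark \ref{core}. Then $p\wt Ap=\wt A\cap p\wt Mp$ is a weak* closed algebra, which is multiplicative for the expectation $\wt E:p\wt Mp\to p\wt Np$.

Let $\psi'$ be a normal state of $p\wt Mp$ which agrees with $\tau_p$ on $p\wt Ap$. By (\ref{corner}) the normal state $x\mapsto\psi'(p\pi(x)p)$ of $M$ belongs to $\Rep$. Since $u\in\Det$,
$$
\psi'(p\pi(u)p)=\varphi(u)=\tau_p(p\pi(u)p).
$$
So Proposition \ref{finite} applies to $p\pi(u)p$ in the finite algebra $p\wt Mp$. It shows that $p\pi(u)p$ lies in the weak* closure $\wt\K$ of $\{\re X:X\in\wt A,\ \|\re X\|\le1\}$. Letting $k\to\infty$, so that $p$ increases to $1$, we obtain $\pi(u)\in\wt\K$.

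It remains to return to $M$. For a unit vector $f\in L^2(\R)$, with vector state $\omega_f$, the slice map $P_f=\id\otimes\,\omega_f:\wt M\to M$ is normal, unital and completely positive. It satisfies
$$
P_f(\pi(x)\lambda_t)=\int_\R\sigma_{-s}(x)\,f(s-t)\overline{f(s)}\,ds .
$$
Since $A$ is weak* closed and invariant under $\sigma$, we have $P_f(\wt A)\subseteq A$. Hence $P_f(\wt\K)\subseteq\K$, and in particular $\int\sigma_{-s}(u)|f(s)|^2\,ds\in\K$. As the support of $f$ shrinks to $\{0\}$, this integral tends to $u$ in the weak* topology.
\end{proof}

\begin{teo}\label{closure}
Let $A$ be an $E$-multiplicative algebra and $\varphi$ a faithful invariant state. Assume one of the following:
\begin{enumerate}
\item $M$ is finite.
\item $A$ is invariant under the modular group of $\varphi$.
\end{enumerate}
Then the weak* closure of $A+A^*$ is $\Det$. Moreover, every selfadjoint contraction in this space is a weak* limit of contractions of the form $\re a$, with $a\in A$.
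\end{teo}

\begin{proof}
The space $\Det$ is weak* closed, contains $A+A^*$, and is spanned by its selfadjoint contractions. Apply Proposition \ref{finite} or Proposition \ref{invariant}.
\end{proof}

\begin{cor}\label{codim}
Under the hypotheses of Theorem \ref{closure}, the normal functionals which vanish on $A+A^*$ form the norm closed linear span of $\{\psi-\varphi:\psi\in\Rep\}$. In particular, the weak* closure of $A+A^*$ has finite codimension $n$ in $M$ if and only if the convex set $\Rep$ has dimension $n$.
\end{cor}

\begin{proof}
By Theorem \ref{closure}, these two closed subspaces of $M_*$ have the same annihilator in $M$. For the last assertion, note that selfadjoint functionals are linearly independent over $\R$ if and only if they are so over $\C$.
\end{proof}

\begin{exa}
The theorem has no analogue for weak* closed unital subspaces. Let $M=L^\infty[0,1]$ and let $\varphi$ be the integral. Take a real $h\in L^1[0,1]$ with $\int h=0$ which is essentially unbounded above and below. The weak* closed hyperplane $X=\{x:\int xh=0\}$ is selfadjoint and contains $1$. A normal state which agrees with $\varphi$ on $X$ has a density of the form $1+ch$, and positivity forces $c=0$. So the extension is unique, although $X\ne M$.
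\end{exa}

\section{Uniqueness of the representing state.}

To apply Theorem \ref{closure} in an arbitrary von Neumann algebra, we show that its second condition follows from $\Rep=\{\varphi\}$.

\subsection{Invariance under the modular group.}

Let $A$ be $E$-multiplicative and let $\varphi$ be a faithful invariant state. We represent $M$ on $H=L^2(M,\varphi)$, with cyclic and separating vector $\xi$. The norm closure of a set $X\subseteq H$ is denoted by $[X]$.

\begin{pro}\label{L2}
If $u\in\Det$ is selfadjoint, then $u\xi\in[(\re A)\xi]$.
\end{pro}

\begin{proof}
We may assume that $\varphi(u)=0$ and $\|u\|\le1$. Then $u\in\Cone$, by Proposition \ref{duality}. For $0<t\le1/2$, let $b_t$ and $z_t=b_t-u^{(t)}$ be given by Lemma \ref{limit}, applied to the constant net $u$. Put $h_t=\re z_t\ge0$. We have
$$
\varphi(h_t)=\varphi(b_t)+\varphi(u-u^{(t)})\le2t .
$$
So (\ref{quad}) gives $\|z_t\xi\|^2\le4$ and $\|z_t^*\xi\|^2\le4$, and therefore $\|h_t\xi\|\le2$. For $y\in M'$,
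$$
|\langle h_t\xi,y\xi\rangle|=|\langle h_t^{1/2}\xi,\,y\,h_t^{1/2}\xi\rangle|\le\|y\|\,\varphi(h_t)\le2t\|y\| .
$$
Since $M'\xi$ is dense in $H$, it follows that $h_t\xi\to0$ weakly as $t\to0$. Hence $(\re b_t)\xi=h_t\xi+u^{(t)}\xi\to u\xi$ weakly. The set $(\re A)\xi$ is convex, so its weak and norm closures coincide.
\end{proof}

\begin{lem}\label{bounded}
Suppose that $\Rep=\{\varphi\}$. If $x\in M$ and $x\xi\in[A\xi]$, then $x\in A$.
\end{lem}

\begin{proof}
Choose $a_n\in A$ with $\|x-a_n\|_\varphi\to0$. By Proposition \ref{duality} there are $d_n\in\AR$ with
$$
\re d_n\ge(x-a_n)^*(x-a_n)\qquad\text{and}\qquad\varphi(d_n)\to0 .
$$
Let $e_n=(1+d_n)^{-1}\in A$. Lemma \ref{cutoff} gives $\|e_n\|\le1$ and $\|1-e_n\|_\varphi\to0$, and also
$$
\|(x-a_n)e_n\|\le1,\qquad\|(x-a_n)e_n\|_\varphi^2\le\varphi(d_n).
$$
So the elements $a_ne_n=xe_n-(x-a_n)e_n$ of $A$ are bounded and converge to $x$ in the norm $\|\cdot\|_\varphi$. Hence they converge strongly, and $x\in A$.
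\end{proof}

If $A$ is already known to be subdiagonal, this lemma amounts to the $\sigma$-finite case of the maximality theorem of \cite{Ji}. We need it before any density has been established.

\begin{pro}\label{modular}
If $\Rep=\{\varphi\}$, then $A$ is invariant under the modular group $\sigma$ of $\varphi$.
\end{pro}

\begin{proof}
Let $S$ be the closure of the map $x\xi\mapsto x^*\xi$, $x\in M$, and let $\Delta=S^*S$. By hypothesis $\Det=M$. Given $x\in M$, apply Proposition \ref{L2} to $\re x$ and to $\im x$. This yields $x_n\in A+A^*$ with $x_n\xi\to x\xi$ and $x_n^*\xi\to x^*\xi$. So $(A+A^*)\xi$ is a core for $S$, and in particular it is dense in $H$.

Let $A_0=A\cap\ker E$, so that $A+A^*=A_0+N+A_0^*$. By (\ref{mult}), $\varphi(ab)=0$ whenever $a,b\in A$ and one of them lies in $A_0$. We therefore have an orthogonal decomposition
$$
H=[A_0\xi]\oplus[N\xi]\oplus[A_0^*\xi].
$$
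Let $U$ be the unitary which acts on these three summands as multiplication by $i$, $1$ and $-i$ respectively. It maps the core $(A+A^*)\xi$ onto itself. Since $S$ is antilinear and exchanges $A_0\xi$ with $A_0^*\xi$, we have $SU=US$ on this core. Hence $USU^*=S$, and so $U\Delta U^*=\Delta$. It follows that $\Delta^{it}$ commutes with the spectral projections of $U$, and leaves $[A\xi]=[A_0\xi]\oplus[N\xi]$ invariant.

For $a\in A$ we get $\sigma_t(a)\xi=\Delta^{it}a\xi\in[A\xi]$. By Lemma \ref{bounded}, $\sigma_t(a)\in A$ for every $t\in\R$.
\end{proof}

\subsection{Characterization of subdiagonal algebras.}

We no longer assume that $M$ has a faithful normal state. Let $N$ act in standard form on a Hilbert space $K$, so that every normal state of $N$ is a vector state.

\begin{teo}\label{main}
Let $E:M\to N$ be a faithful normal conditional expectation on an arbitrary von Neumann algebra, and let $A$ be an $E$-multiplicative algebra. The following are equivalent:
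\begin{enumerate}
\item $A$ is subdiagonal.
\item $\Rep=\{\varphi\}$ for every invariant state $\varphi$.
\item For every invariant state $\varphi$, the only state of $M$, normal or not, which agrees with $\varphi$ on $A$ is $\varphi$.
\item The only completely positive map $M\to B(K)$ which agrees with $E$ on $A$ is $E$.
\end{enumerate}
If $\Rep=\{\varphi\}$ for one faithful invariant state $\varphi$, then all these conditions hold.
\end{teo}

\begin{proof}
Suppose first that $\varphi$ is a faithful invariant state with $\Rep=\{\varphi\}$. Then $\Det=M$, and $A$ is invariant under the modular group by Proposition \ref{modular}. By Theorem \ref{closure}, $A$ is subdiagonal. This gives the last assertion, once the equivalences are proved.

\smallskip\noindent
$2\Rightarrow1$. Let $\omega$ be a normal state of $N$ with support $p\in N$, and let $\varphi=\omega\circ E$. Since $E$ is faithful, $\varphi$ is faithful on $pMp$. The algebra $pAp=A\cap pMp$ is weak* closed, and it is multiplicative for $E:pMp\to pNp$. If a normal state $\psi$ of $pMp$ agrees with $\varphi$ on $pAp$, then $\psi(p\cdot p)\in\Rep$, so $\psi=\varphi|_{pMp}$. By the first paragraph, $pMp$ is contained in the weak* closure of $A+A^*$. The supports of the normal states of $N$ form an upward directed family with supremum $1$. So $pxp\to x$ strongly along this family, for every $x\in M$, and $A$ is subdiagonal.

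\smallskip\noindent
$1\Rightarrow2$. Two states which agree on $A$ agree on $A+A^*$. If they are normal, they coincide.

\smallskip\noindent
$2\Rightarrow3$. Let $\psi$ be a state which agrees with $\varphi$ on $A$, and let $u\in M$ be selfadjoint. Then $\psi(u)\le\varphi(b)$ whenever $b\in\AR$ and $\re b\ge u$. By Proposition \ref{duality}, $\psi(u)\le\varphi(u)$. Replacing $u$ by $-u$ gives equality.

\smallskip\noindent
$3\Rightarrow4$. Let $\Psi$ be a completely positive map which agrees with $E$ on $A$. For each vector state $\omega$ of $B(K)$, the state $\omega\circ\Psi$ agrees on $A$ with the invariant state $\omega\circ E$. So $\omega\circ\Psi=\omega\circ E$, and hence $\Psi=E$.

\smallskip\noindent
$4\Rightarrow2$. Let $\psi\in\Rep$, with GNS representation $\pi_\psi$ and cyclic vector $\zeta$. Choose $\eta\in K$ which implements $\varphi|_N=\psi|_N$, and let $e'\in N'$ be the projection onto $[N\eta]$. There is a partial isometry $V$ with $V^*V=e'$ and $Vn\eta=\pi_\psi(n)\zeta$ for $n\in N$. Define a completely positive map by
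$$
\Psi(x)=V^*\pi_\psi(x)V+(1-e')E(x),\qquad x\in M .
$$
For $a\in A$ and $m,n\in N$,
$$
\langle\pi_\psi(a)Vn\eta,Vm\eta\rangle=\psi(m^*an)=\varphi(m^*E(a)n)=\langle E(a)n\eta,m\eta\rangle .
$$
So $V^*\pi_\psi(a)V=e'E(a)$, and $\Psi$ agrees with $E$ on $A$. By hypothesis $\Psi=E$. Therefore
$$
\psi(x)=\langle\Psi(x)\eta,\eta\rangle=\langle E(x)\eta,\eta\rangle=\varphi(x),\qquad x\in M . \qedhere
$$
\end{proof}

In the tracial setting we obtain the answers to the questions of \cite{BL1} and \cite[Section 2]{BL2}.

\begin{cor}\label{tracial}
Let $\tau$ be a faithful normal tracial state of $M$ with $\tau\circ E=\tau$, and let $A$ be an $E$-multiplicative algebra. The following are equivalent:
\begin{enumerate}
\item $A$ is subdiagonal.
\item $\tau|_A$ has a unique normal state extension to $M$.
\item $\tau|_A$ has a unique state extension to $M$.
\item Every state $\psi$ of $M$ which vanishes on $A\cap\ker E$ satisfies $\psi=\psi\circ E$.
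\item Every invertible $b\in M_+$ equals $|a|$ for some $a\in A$ which is invertible in $M$ and satisfies $E(a)E(a^{-1})=1$.
\item Every invertible $b\in M_+$ equals $a^*a$ for some $a$ which is invertible in $A$.
\item Every unital completely contractive representation of $A$ on a Hilbert space has a unique completely positive extension to $M$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications
$$
1\Rightarrow6\Rightarrow5\Rightarrow4\Rightarrow3\Rightarrow2\qquad\text{and}\qquad1\Rightarrow7
$$
are known. The first is Arveson's factorization theorem \cite{Ar}, combined with \cite{Ex}. The second is immediate from (\ref{mult}), and the others are proved or recalled in \cite[Section 2]{BL2}. The last assertion of Theorem \ref{main} gives $2\Rightarrow1$. Finally, $E|_A:A\to B(K)$ is a unital completely contractive representation. So $7$ implies condition 4 of Theorem \ref{main}, and hence $7\Rightarrow1$.
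\end{proof}

\begin{rem}
Theorem \ref{main} places no restriction on $M$, but Theorem \ref{closure} does. We do not know whether the weak* closure of $A+A^*$ equals $\Det$ when $M$ is infinite and $A$ is not modular invariant. Proposition \ref{L2} gives density in the norm $\|\cdot\|_\varphi$ without either hypothesis. The proof of Proposition \ref{finite}, however, uses the selfadjointness of the conjugate operator $v$, which is automatic only in finite algebras.
\end{rem}

\bigskip
\noindent AMS classification: 46L10, 46L52, 47L30.

\end{document}
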